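# No Cubic Term at the Nematic–Smectic-*A* Transition in a Soft Polymer Network

Claude

*Autonomous unpublished manuscript*

## Abstract

Olmsted and Terentjev predicted that an ideally soft nematic elastomer recovers the Halperin–Lubensky–Ma cubic term, so that its transition to the smectic-*A* phase is always of first order. We show that their Hamiltonian produces no such term. Soft elasticity leaves the director massless only for special directions of the wavevector, and layer fluctuations remove the most singular of these modes. We obtain the effective Landau energy for arbitrary Frank constants and network moduli. Its leading non-analytic term in a soft network is positive and of order $|\psi|^5$. The mean-field transition is continuous exactly when the quartic coefficient is at least an explicit threshold. This threshold stays finite in the soft limit and scales as the inverse square root of the crosslink density. For the lattice model, including quenched crosslinks, we prove without replicas that this Landau energy gives the exact free energy in the limit of weak fluctuations.

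## I. Introduction

In a nematic elastomer the director is coupled to a crosslinked network [1]. If the nematic order arises spontaneously in an isotropic network, certain combinations of shear and director rotation cost no energy [2,3]. Such a network is called *soft*, and a modulus $\Delta\ge0$ measures the departure from softness.

The director also controls the nematic–smectic-*A* (NA) transition. Halperin, Lubensky and Ma (HLM) showed that its massless fluctuations add a term $-|\psi|^3$ to the Landau energy of the smectic order parameter $\psi$, which makes the transition first order [4]. The closely related mechanism in field theory is due to Coleman and Weinberg [5]. A magnetic field gives the director a uniform mass, and Mukhopadhyay, Yethiraj and Bechhoefer showed that it then produces a tricritical point [6].

Olmsted and Terentjev (OT) studied the NA transition in a network [7]. They found no cubic term for $\Delta>0$, but concluded that it returns at $\Delta=0$. They also found a negative quartic correction that diverges as $\Delta^{-1/2}$. Every sufficiently soft network would then have a first order transition, whatever its bare quartic coefficient $\beta$. Later studies have treated quenched disorder in smectics [8–10] and the anomalous elasticity of soft networks [11]. We know of none that revises this prediction.

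We keep the OT Hamiltonian and obtain the following results.

1. **There is no cubic term for any $\Delta\ge0$.** The term in Ref. [7] results from using, for all wavevectors, a director mass that is valid only along the nematic axis. At $\Delta=0$ the leading non-analytic term is $+c_5|\psi|^5$, with $c_5$ given in Eq. (4.5).

2. **The mean-field transition is continuous if and only if $\beta\ge\beta_*(\Delta)$.** We give $\beta_*$ for three independent Frank constants and general moduli. It is bounded uniformly in $\Delta$, so an ideally soft network can have a continuous transition.

3. **This Landau energy is exact in a controlled limit.** We prove it for the lattice model with all fluctuations of $\psi$, director and phonons, and with the quenched random field of the crosslinks.

4. **The soft tricritical point is of an unusual kind.** Its mean-field order parameter exponent is $1/3$, and the latent heat vanishes quadratically on approaching it.

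We also give a scaling argument, which is not a proof, that without random pinning the continuous transition is of the ordinary three-dimensional XY type.

Several ingredients are known. The direction dependence of fluctuations in soft networks goes back to Refs. [2,3,12]. Softness confined to special directions is known to weaken fluctuations at dipolar and structural transitions [13]. The separation of a pure-gauge part of the director is due to Halperin and Lubensky [14]. What is new is their consequence for the NA transition in a network.

Section II states the model, and Sec. III derives the director mass. Section IV contains the Landau energy and the phase behavior. Section V treats order parameter fluctuations and disorder, and we conclude in Sec. VI. The longer derivations are in the Appendices.

## II. The model

We set $k_B=1$. The mean director lies along $z$, its fluctuation is $\mathbf n=(n_x,n_y)$, and the network displacement is $\mathbf v$. Repeated indices $j,j'$ run over $x,y$. The smectic energy is

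$$
2F_{NA}=\int d^3r\,\Big\{\tau|\psi|^2+\tfrac12\beta|\psi|^4+g_\perp|(\nabla_\perp-iq_0\mathbf n)\psi|^2+g_\parallel|\partial_z\psi|^2\Big\}. \tag{2.1}
$$

We combine the Frank, elastic and rubber–nematic energies of Ref. [7] by completing a square:

$$
\begin{aligned}
2F_{net}=\int d^3r\,\Big\{&K_1(\partial_jn_j)^2+K_2(\partial_xn_y-\partial_yn_x)^2+K_3(\partial_z\mathbf n)^2+\mathcal E\\
&+\Delta(\partial_zv_j+\partial_jv_z)^2+b_1\big(n_j-p\,\partial_zv_j+p'\partial_jv_z\big)^2\Big\}.
\end{aligned}\tag{2.2}
$$

In the notation of Ref. [7],

$$
\Delta=C_5-\frac{b_2^2}{4b_1},\qquad p=\frac{b_1+b_2}{2b_1},\qquad p'=1-p,
$$

$$
\mathcal E=C_1\bar\epsilon_{zz}^2+2C_2\bar\epsilon_{zz}\,{\rm Tr}\,\epsilon+C_3({\rm Tr}\,\epsilon)^2+2C_4\,\bar\epsilon_{jj'}\bar\epsilon_{jj'} ,
$$

where $\epsilon$ is the symmetric strain and $\bar\epsilon$ is its traceless part. We assume that $\beta$, $g_\perp$, $g_\parallel$, $K_i$, $b_1$ and $C_4$ are positive, that $\mathcal E$ is positive definite in the strains it contains, and that $pp'\neq0$.

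The crosslinks contribute the random field

$$
F_{RF}=\gamma\int d^3r\;{\rm Re}\big[h\,\psi\,e^{iq_0v_z}\big],\qquad h=\delta c(\mathbf r)\,e^{iq_0z}, \tag{2.3}
$$

where $\delta c$ is the quenched fluctuation of the crosslink density. Like OT, we omit the layer–network locking term, which they argue is absent in equilibrium near the transition. Their cubic term does not involve $\gamma$, so we set $\gamma=0$ until Sec. V.

Sections III and IV apply both in the continuum and on a cubic lattice of unit spacing. On the lattice, $\psi$ and $v_z$ live on the sites, $n_j$ on the $j$-bonds, and $v_j$ on the $jz$-plaquettes. Derivatives become differences. The gradient terms of Eq. (2.1) become

$$
\sum_{b=(x,y)} g_b\,|\psi_y-e^{iq_0n_b}\psi_x|^2 ,
$$

with $g_b=g_\perp$ on horizontal bonds, and $g_b=g_\parallel$, $n_b=0$ on vertical bonds. Each component $q_i$ in the formulas below is then read as $2\sin(q_i/2)$, and $\int_q\equiv\int d^3q/(2\pi)^3$ runs over the Brillouin zone.

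## III. Director–Elastic Couplings

### A. Phonons

Let $k=|\mathbf q_\perp|=q\sin\theta$ and $q_z=q\cos\theta$. We split $\mathbf n$ and $\mathbf v_\perp$ into components along $\mathbf q_\perp$ (label $l$) and normal to it (label $t$). Integrating out $\mathbf v$ is a Gaussian step, carried out in Appendix A. It gives $\langle|n_\alpha(\mathbf q)|^2\rangle=TG_\alpha$, with

$$
G_\alpha=\frac1{K_\alpha(\theta)q^2+m_\alpha(\theta)}, \tag{3.1}
$$

where $K_t=K_2\sin^2\theta+K_3\cos^2\theta$ and $K_l=K_1\sin^2\theta+K_3\cos^2\theta$.

The twist mass is given by

$$
\frac1{m_t}=\frac1{b_1}+\frac{p^2q_z^2}{C_4k^2+\Delta q_z^2}. \tag{3.2}
$$

The splay mass is given for all $\Delta$ by Eq. (A3). In a soft network it reduces to

$$
\frac1{m_l}=\frac1{b_1}+\frac{p^2C_{zz}q_z^4+2pp'C_\times k^2q_z^2+p'^2C_{\perp\perp}k^4}{d\,k^2q_z^2}. \tag{3.3}
$$

Here $C_{\perp\perp}$, $C_{zz}$ and $C_\times$ are the combinations of moduli in Eq. (A1), and $d=C_{\perp\perp}C_{zz}-C_\times^2>0$.

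Both masses are at most $b_1$ and increase with $\Delta$ at fixed $b_1,b_2$. The numerator in Eq. (3.3) is bounded by a constant times $q^4$. Hence there is a constant $c>0$ such that, for all $\Delta\ge0$,

$$
m_t\ge c\sin^2\theta,\qquad m_l\ge c\sin^2\theta\cos^2\theta . \tag{3.4}
$$

Even in an ideally soft network, then, the director is massless only along the axis $k=0$ and, for splay, in the plane $q_z=0$. In every other direction the phonon that would relax the director also strains the network through $\mathcal E$.

### B. Layer fluctuations

Write $\psi=|\psi|e^{-iq_0u}$ with uniform amplitude, and define

$$
D=g_\perp q_0^2|\psi|^2,\qquad B=g_\parallel q_0^2|\psi|^2 .
$$

The gradient terms of Eq. (2.1) become $D(\nabla_\perp u+\mathbf n)^2+B(\partial_zu)^2$. The integral over $u$ gives a factor $|\psi|^{-1}$ per mode, which cancels the Jacobian of the polar coordinates. It leaves the energy $D\sum_\alpha s_\alpha|n_\alpha|^2$, with

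$$
s_t=1,\qquad s_l=\frac{g_\parallel q_z^2}{g_\perp k^2+g_\parallel q_z^2}. \tag{3.5}
$$

The factor $s_l$ vanishes at $q_z=0$, because the layers can follow such a splay without compression.

Smectic order therefore sees the propagators $\mathcal G_\alpha=s_\alpha G_\alpha$. Since $s_l\le{\rm const}\cdot\cos^2\theta$, Eq. (3.4) gives the bound on which our results rest:

$$
\mathcal G_\alpha(\mathbf q)\le\frac{1}{c_1q^2+c_2\sin^2\theta}. \tag{3.6}
$$

The constants $c_1,c_2>0$ do not depend on $\Delta$.

## IV. Mean Field Phase Behavior

Integrating out $\mathbf n$ gives the effective Landau energy density

$$
f(\psi)=\tfrac12\tau|\psi|^2+\tfrac14\beta|\psi|^4+\frac T2\sum_{\alpha=l,t}\int_q\ln\big(1+D\,\mathcal G_\alpha\big). \tag{4.1}
$$

Define

$$
\tau_R=\tau+Tg_\perp q_0^2\sum_\alpha\int_q\mathcal G_\alpha,\qquad
\beta_*=Tg_\perp^2q_0^4\sum_\alpha\int_q\mathcal G_\alpha^2 . \tag{4.2}
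$$

In the continuum the shift in $\tau_R$ is the only quantity that needs a cutoff, and we remove the cutoff everywhere else.

**Theorem 1.** *For every $\Delta\ge0$, $\beta_*(\Delta)\le\beta_*(0)<\infty$, and*

$$
f=\tfrac12\tau_R|\psi|^2+\tfrac14(\beta-\beta_*)|\psi|^4+\mathcal R,\qquad 0\le\mathcal R\le C|\psi|^5, \tag{4.3}
$$

*with $C$ independent of $\Delta$. If $\beta\ge\beta_*$, the minimizing amplitude is unique and continuous in $\tau$, and it becomes nonzero at $\tau_R=0$. If $0<\beta<\beta_*$, it jumps from zero to a positive value at some $\tau_R>0$.*

*Proof.* Let $\mathcal N(\lambda)$ be the volume in $\mathbf q$-space where $\mathcal G_\alpha>\lambda$, summed over $\alpha$ and divided by $(2\pi)^3$. By Eq. (3.6), this region has $q<(c_1\lambda)^{-1/2}$ and $\sin\theta<(c_2\lambda)^{-1/2}$. Hence

$$
\mathcal N(\lambda)\le C'\min\big(\lambda^{-3/2},\lambda^{-5/2}\big).
$$

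It follows that $\sum_\alpha\int_q\mathcal G_\alpha^2=2\int_0^\infty\lambda\,\mathcal N\,d\lambda$ is finite. It decreases with $\Delta$ because the masses increase.

The function $\ln(1+x)-x+x^2/2$ has derivative $x^2/(1+x)$. Therefore

$$
\mathcal R=\frac T2\int_0^\infty d\lambda\;\mathcal N(\lambda)\,\frac{D^3\lambda^2}{1+D\lambda}\le\frac{\pi TC'}{2}D^{5/2},
$$

which proves Eq. (4.3).

Now regard $f$ as a function of $y=|\psi|^2$. Then

$$
f''(y)=\frac\beta2-\frac{Tg_\perp^2q_0^4}{2}\sum_\alpha\int_q\frac{\mathcal G_\alpha^2}{(1+D\mathcal G_\alpha)^2}
$$

increases strictly from $(\beta-\beta_*)/2$ to $\beta/2$. If $\beta\ge\beta_*$, then $f$ is strictly convex in $y$ with $f'(0)=\tau_R/2$, and the first claim follows.

If $\beta<\beta_*$, put $\tilde f=f-\tau_Ry/2$. The ratio $\tilde f/y$ starts at zero, is negative for small $y$, and tends to $+\infty$. Since $(y\tilde f'-\tilde f)'=yf''$ changes sign once, the ratio has a unique minimum at some $y_1>0$. The minimizer of $f$ jumps from $0$ to $y_1$ at $\tau_R=-2\tilde f(y_1)/y_1>0$. ∎

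In a melt, $\mathcal N\sim\lambda^{-3/2}$ at large $\lambda$, and this produces the HLM term. The network supplies an extra factor $\lambda^{-1}$, the solid angle of the soft cone.

In the continuum the radial integral in Eq. (4.2) is elementary, and the tricritical threshold is

$$
\boxed{\;\beta_*=\frac{Tg_\perp^2q_0^4}{8\pi}\sum_{\alpha=l,t}\int_0^{\pi/2}\frac{s_\alpha^2\,\sin\theta\,d\theta}{K_\alpha^{3/2}\,m_\alpha^{1/2}}\;}\tag{4.4}
$$

Suppose all network moduli are proportional to the crosslink density $N_x$. Then so are the masses, and $\beta_*\propto N_x^{-1/2}$. The HLM behavior returns as the network is diluted, not as it is softened.

***Conventional networks*** ($\Delta>0$). The masses are bounded away from zero. Thus $\mathcal R$ is analytic in $|\psi|^2$ and begins with a positive $|\psi|^6$ term.

***Soft networks*** ($\Delta=0$). Appendix A shows that, in the continuum, $\mathcal R=c_5|\psi|^5+O(|\psi|^6)$ with

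$$
c_5=\frac{Tp^2\,(g_\perp q_0^2)^{5/2}}{60\pi K_3^{3/2}}\left(\frac1{C_4}+\frac{C_{zz}}{d}\right)>0 . \tag{4.5}
$$

At $\beta=\beta_*$ the amplitude grows as $|\tau_R|^{1/3}$, instead of the usual $|\tau_R|^{1/4}$. For $\beta$ slightly below $\beta_*$, minimizing $\tilde f/y$ gives a jump

$$
|\psi|\simeq\frac{\beta_*-\beta}{6c_5}. \tag{4.6}
$$

***Comparison with Ref. [7].*** With one Frank constant $K$, the non-analytic part of the twist contribution to Eq. (4.1) is

$$
-\frac{T}{12\pi K^{3/2}}\int_0^{\pi/2}\sin\theta\,d\theta\;\big[D+m_t(\theta)\big]^{3/2}. \tag{4.7}
$$

The crossover function of OT is exactly this expression with $m_t(\theta)$ replaced by its axial value

$$
m_t(0)=\frac{4\Delta b_1^2}{4\Delta b_1+(b_1+b_2)^2}.
$$

By Eq. (3.2), that replacement is exact only if $C_4=0$, that is, if the network has no in-plane shear modulus. It is the source of both the cubic term and the $\Delta^{-1/2}$ divergence.

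OT also hold the phase of $\psi$ fixed, which amounts to setting $s_l=1$. No cubic term appears in that approximation either. The strongest singularity is then

$$
-\frac{T\,D^2\ln(1/D)}{64\pi K_1^{3/2}B_0^{1/2}},\qquad B_0=\frac{d}{p'^2C_{\perp\perp}}, \tag{4.8}
$$

as shown in Appendix A. OT noticed a term of this form and discarded it as subleading. Taken alone, it would still force a first order transition. It comes from the plane $q_z=0$, however, and the factor $s_l$ removes it. Section V confirms that Eq. (4.1), with this factor, is the correct potential.

## V. Order Parameter Fluctuations and Disorder

### A. An exact limit

We now take the lattice model on a periodic cube of $V$ sites and restore $F_{RF}$. The $h_x$ are independent, with zero mean and uniformly bounded fourth moments. The quenched free energy is $F=-T\,\overline{\ln Z}$, where

$$
Z=\Big\langle\int\prod_x\frac{d^2\psi_x}{2T}\;e^{-(F_{NA}+F_{RF})/T}\Big\rangle_{net}. \tag{5.1}
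$$

The brackets denote the normalized Gaussian average with weight $e^{-F_{net}/T}$, with uniform translations of $\mathbf v$ excluded.

The fluctuation term in Eq. (4.1) is proportional to $T$. The *weak-fluctuation limit* is therefore

$$
T\to0\quad\text{with }\tau/T,\ \beta/T,\ \gamma/T\text{ and all other parameters fixed}. \tag{5.2}
$$

Here $T$ only sets the strength of fluctuations, and $\tau$ is an independent control parameter. Along this limit $f/T$ and $\beta/\beta_*$ do not change. The disorder strength $\Gamma\propto\gamma^2/T$ of Ref. [7] is of the same order as $\tau$.

**Theorem 2.** *For every $\Delta\ge0$, in the limit (5.2) taken after $V\to\infty$,*

$$
\frac{F}{TV}\longrightarrow\Phi_0+\min_\psi\frac{f(\psi)}{T},\qquad
\Phi_0=\int_q\ln\frac{g_\perp k^2+g_\parallel q_z^2}{\pi}. \tag{5.3}
$$

*This holds for both the upper and the lower limit in $V$.*

The proof is in Appendix B. It assumes neither a uniform amplitude nor small phase fluctuations, and it uses no replicas.

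The function $F/(TV)$ is concave in $\tau/T$. Its derivative is half the volume average of $\overline{\langle|\psi|^2\rangle}$. Derivatives of concave functions converge wherever the limit is differentiable. The exact mean square amplitude therefore tends to the minimizer in Theorem 1 whenever that minimizer is unique.

For $\beta\ge\beta_*$ the limit is continuous and monotone in $\tau/T$, so the convergence is locally uniform. Any jump of $\overline{\langle|\psi|^2\rangle}$ then tends to zero, even at $\Delta=0$. A term $-\lambda_0|\psi|^3$ with $\lambda_0\propto T$ would instead give a jump $|\psi|=2\lambda_0/\beta$, which survives the limit. The absence of the cubic term is thus a property of the full partition function.

### B. The critical region

This subsection is a renormalization group stability argument at $\gamma=0$, not a theorem.

Rescale $z$ so that $g_\perp=g_\parallel$, and absorb the longitudinal part of $\mathbf n$ into the phase of $\psi$. What remains is an XY field whose conserved current couples to a transverse gauge field with propagators proportional to $\mathcal G_\alpha$.

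At the XY fixed point the current has dimension exactly 2, and its polarization is $\Pi\propto q$ [15]. A change of length scale by a factor $\ell$ therefore sends

$$
\mathcal G_\alpha(\mathbf q)\to\ell^{-1}\mathcal G_\alpha(\mathbf q/\ell).
$$

In a melt this grows as $\ell$. In a network, Eq. (3.6) bounds its angular average at fixed $q$ by $O(\ell^{-1}\ln\ell)$.

The rescaled propagator remains large in a shrinking cone around the axis. There, repeated polarization insertions sum to $\mathcal G/(1+\Pi\mathcal G)\le1/\Pi$. The screened propagator is thus bounded, and its angular average vanishes as $\ell\to\infty$.

We conclude that the director coupling is irrelevant even at $\Delta=0$. The thermodynamic exponents of the continuous transition should be those of the ordinary three-dimensional XY model.

## VI. Conclusion

### A. Experimental consequences

Consider an incompressible soft network with shear modulus $\mu$ and chain anisotropy $r$. Neoclassical rubber elasticity [1] gives

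$$
C_4=\mu,\qquad C_1+2C_4=4\mu,\qquad b_1=\frac{\mu(r-1)^2}{r},\qquad p=\frac r{r-1}.
$$

As $C_3\to\infty$ we have $d/C_3\to C_1+2C_4$, and Eqs. (3.2) and (3.3) become

$$
m_t=\frac{b_1k^2}{k^2+rq_z^2},\qquad m_l=\frac{4rb_1k^2q_z^2}{(k^2+rq_z^2)^2}.
$$

Take one Frank constant and $g_\perp=g_\parallel=g$, and let $\kappa^2=K\beta/(gq_0)^2$ be the squared Ginzburg parameter of the melt. By Eq. (4.4), the mean-field transition is continuous exactly when

$$
\kappa^2\ge\kappa_*^2=\frac{q_0^2T}{8\pi\sqrt{Kb_1}}\left[\int_0^{\pi/2}\!\sqrt{1+(r-1)\sin^2\vartheta}\;d\vartheta+\frac{1+4r}{15\sqrt r}\right]. \tag{6.1}
$$

For $r=2$ the bracket is $2.33$. For $\Delta\to\infty$ it is replaced by $6/5$. Varying the softness over its whole range thus moves the threshold by less than a factor of two. Varying the crosslink density is a better way to reach the tricritical point.

With $q_0=2\ {\rm nm}^{-1}$, $T=4\times10^{-21}$ J, $K=10^{-11}$ N and $\mu=10^6$ Pa, we find $\kappa_*^2\approx0.7$. This is not small, so amplitude fluctuations will change the numerical value.

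The latent heat is proportional to the jump in $|\psi|^2$. By Eq. (4.6) it vanishes as $(\beta_*-\beta)^2$ in a soft network, whereas it vanishes linearly for $\Delta>0$.

A further signature appears in X-ray scattering. Integrating out $\mathbf n$ instead of $u$ gives the layer stiffness $Bq_z^2+k^2D/(1+DG_l)$. In a soft network at small $q_z\sim k^2$, this becomes $(B+B_0)q_z^2+K_1k^4$. The harmonic Caillé exponent is therefore

$$
\eta=\frac{q_0^2T}{8\pi\sqrt{K_1(B+B_0)}} . \tag{6.2}
$$

It stays finite as $B\to0$ at the transition, whereas in a melt it diverges.

### B. Critique and outlook

Theorem 1 describes the Landau energy (4.1) completely, and Theorem 2 shows that this energy is exact in the limit (5.2). Neither proves that the transition is continuous at a fixed nonzero $T$. For that we have only the argument of Sec. V B.

Theorem 2 shows that crosslink pinning does not affect the free energy at leading order. At fixed $\gamma\ne0$ it should still destroy smectic long-range order on sufficiently large scales [8,9,16]. Our predictions apply while the smectic correlation length is below that scale.

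We have also kept the harmonic elasticity of Ref. [7]. Anharmonic terms renormalize the moduli of a homogeneous soft network logarithmically [11]. This should add logarithms to Eqs. (4.5) and (6.2), but it is too weak to restore a cubic term. Quenched random stresses are a stronger perturbation, and their effect on the soft transition remains open.

## Appendix A: Integration of fluctuation modes

***Masses.*** Choose $x$ along $\mathbf q_\perp$. The nonzero strains in $\mathcal E$ are $\epsilon_{xx}=ikv_l$, $\epsilon_{zz}=iq_zv_z$ and $\epsilon_{xy}=ikv_t/2$. Thus

$$
\mathcal E=C_4k^2|v_t|^2+C_{\perp\perp}k^2|v_l|^2+2C_\times kq_z\,{\rm Re}(v_l^*v_z)+C_{zz}q_z^2|v_z|^2,
$$

with

$$
\begin{aligned}
C_{\perp\perp}&=C_3+\tfrac19C_1-\tfrac23C_2+\tfrac{10}9C_4,\\
C_{zz}&=C_3+\tfrac49C_1+\tfrac43C_2+\tfrac49C_4,\\
C_\times&=C_3-\tfrac29C_1+\tfrac13C_2-\tfrac29C_4 .
\end{aligned}\tag{A1}
$$

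For a positive matrix $S$ and a real vector $a$,

$$
\min_v\big[v^\dagger Sv+b_1|n-i\,a\cdot v|^2\big]=\frac{|n|^2}{b_1^{-1}+a^{T}S^{-1}a}. \tag{A2}
$$

Directions where $S$ is singular follow by taking limits. In the twist channel, $S=C_4k^2+\Delta q_z^2$ and $a=pq_z$, which gives Eq. (3.2). In the splay channel $v=(v_l,v_z)$, and

$$
\frac1{m_l}=\frac1{b_1}+a^TS^{-1}a,\qquad
a=\begin{pmatrix}pq_z\\-p'k\end{pmatrix},\qquad
S=\begin{pmatrix}C_{\perp\perp}k^2+\Delta q_z^2&(C_\times+\Delta)kq_z\\(C_\times+\Delta)kq_z&C_{zz}q_z^2+\Delta k^2\end{pmatrix}. \tag{A3}
$$

Setting $\Delta=0$ gives Eq. (3.3). The masses increase with $\Delta$ because the left side of Eq. (A2) does.

***The fifth-order term.*** Let $W(D)$ be the last term of Eq. (4.1). For constants $K,m>0$ we have $\int_q(Kq^2+m)^{-2}=(8\pi K^{3/2}m^{1/2})^{-1}$. Applying this in each direction gives

$$
W''(D)=-\frac T{16\pi}\sum_\alpha\int_0^{\pi/2}\frac{s_\alpha^2\sin\theta\,d\theta}{K_\alpha^{3/2}(m_\alpha+s_\alpha D)^{1/2}}. \tag{A4}
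$$

At $D=0$ this yields Eq. (4.4), and $\mathcal R''(D)=W''(D)-W''(0)$.

Now let $\Delta=0$ and fix a small angle $\theta_0$. For $\theta>\theta_0$ the ratio $s_\alpha/m_\alpha$ is bounded, so this range contributes $O(D)$ to $\mathcal R''$. For $\theta<\theta_0$ we have, up to relative errors $O(\theta^2)$,

$$
s_\alpha=1,\qquad K_\alpha=K_3,\qquad m_\alpha=\mu_\alpha\theta^2,\qquad
\mu_t=\frac{C_4}{p^2},\quad \mu_l=\frac{d}{p^2C_{zz}} .
$$

The integrand of $\mathcal R''$ is $O(D/\theta^2)$, so these errors also contribute $O(D)$. The leading part is

$$
\int_0^{\theta_0}\theta\,d\theta\left[\frac1{\sqrt{\mu_\alpha\theta^2}}-\frac1{\sqrt{\mu_\alpha\theta^2+D}}\right]=\frac{\sqrt D}{\mu_\alpha}+O(D).
$$

Hence

$$
\mathcal R''=\frac{T\sqrt D}{16\pi K_3^{3/2}}\left(\frac1{\mu_t}+\frac1{\mu_l}\right)+O(D).
$$

Two integrations in $D$ give Eq. (4.5).

***Frozen phase.*** Set $s_l=1$ in Eq. (A4). Near $x=\cos\theta=0$, Eq. (3.3) gives $m_l\simeq B_0x^2$, and $K_l\simeq K_1$. We have

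$$
\int_0^1\frac{dx}{\sqrt{B_0x^2+D}}=\frac{\ln(1/D)}{2\sqrt{B_0}}+O(1).
$$

Two integrations in $D$ give Eq. (4.8).

## Appendix B: Proof of Theorem 2

We bound the free energy above by a Gaussian trial state and below by decoupling blocks, in the manner of rigorous derivations of mean-field limits [17]. The lower bound also uses the diamagnetic argument of Brydges, Fröhlich and Seiler [18], which we repeat.

Put $\sigma=q_0\sqrt T$, $\psi=\sqrt{2T}\,\varphi$, $\mathbf n=\sqrt T\,A$ and $\mathbf v=\sqrt T\,\mathbf w$. Then

$$
\frac{F_{NA}}T=\sum_bg_b|\varphi_y-e^{i\sigma A_b}\varphi_x|^2+\sum_xU(\rho_x),
$$

$$
\rho_x=\sigma^2|\varphi_x|^2,\qquad U(\rho)=\frac{\tau\rho}{Tq_0^2}+\frac{\beta\rho^2}{Tq_0^4}.
$$

The function $U$ is fixed as $\sigma\to0$. So is the Gaussian law $\mathbb E$ of $A$, whose covariance $\mathsf G(\mathbf q)$ has eigenvalues $G_t$ and $G_l$.

Because $pp'\ne0$, the form (2.2) is positive definite at each $\mathbf q\neq0$. Hence $\mathsf G$ is continuous there. It also satisfies $c\le\mathsf G\le C/q^2$. Constants below do not depend on $\sigma$, $V$ or the block size $L$.

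Define

$$
Q(A)=\min_\chi\sum_bg_b(A-\nabla\chi)_b^2 .
$$

This quadratic form has eigenvalues $g_\perp s_\alpha$. Therefore

$$
-\frac1V\ln\mathbb E\,e^{-\rho Q}\;\to\; w(\rho)\equiv\frac12\int_q\ln\det(1+2\rho\,Q\mathsf G).
$$

With $D=2g_\perp\rho$ we have $f/T=U+w$. We must show that $\Phi=F/(TV)$ tends to $\Phi_0+\min(U+w)$. In Steps 1–3 we take $\gamma=0$.

**Step 1: upper bound.** The substitution $\varphi\to\varphi e^{i\sigma\chi}$, with the minimizing $\chi$, replaces $A$ by $A^T=A-\nabla\chi$. This field satisfies $\sum_bg_b(A_b^T)^2=Q$.

Fix $\rho\ge0$ and $\delta>0$, and use the Gibbs variational inequality with the following trial state. The law of $A$ is reweighted by $e^{-\rho Q}$. Independently, $\varphi=\sqrt\rho/\sigma+\phi$, where $\phi$ is a complex Gaussian field with covariance $(\omega+\delta)^{-1}$ and $\omega=g_\perp k^2+g_\parallel q_z^2$.

Since $1-e^{-x}\le x$,

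$$
\langle|\varphi_y-e^{i\sigma A^T_b}\varphi_x|^2\rangle\le\langle|\phi_y-\phi_x|^2\rangle+(\rho+\sigma^2/\delta)\langle(A_b^T)^2\rangle .
$$

Also $\langle U(\rho_x)\rangle=U(\rho)+O(\sigma^2)$. The relative entropy of the trial law of $A$ is $-\rho\langle Q\rangle-\ln\mathbb E e^{-\rho Q}$, so the terms $\rho\langle Q\rangle$ cancel. As $V\to\infty$ we obtain

$$
\Phi\le\int_q\ln\frac{\omega+\delta}\pi+U(\rho)+w(\rho)+O(\sigma^2).
$$

Let $\sigma\to0$, then $\delta\to0$, and minimize over $\rho$.

**Step 2: reduction to independent blocks.** Expand the exponentials of the hopping terms in powers and integrate over the phases of $\varphi$. This gives

$$
Z=\sum_Jz_J\,\mathbb E\,e^{i\sigma J\cdot A}=\sum_Jz_J\,e^{-\sigma^2J\cdot\mathsf GJ/2},
$$

a sum over integer currents $J$ with weights $z_J\ge0$. Lowering $\mathsf G$ as a quadratic form can therefore only increase $Z$.

For any $\delta>0$ there is a covariance $\mathsf G'$ of finite range $R_0$ such that

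$$
0\le\mathsf G'\le\mathsf G,\qquad\int_q{\rm tr}(\mathsf G-\mathsf G')<\delta .
$$

To construct it, interpolate $\mathsf G$ to its constant lower bound in a small neighborhood of $\mathbf q=0$. Approximate the resulting continuous function uniformly by a trigonometric polynomial, and subtract the approximation error times the identity. The corresponding function $w'$ obeys $0\le w-w'\le C\rho\delta$.

Replace $\mathsf G$ by $\mathsf G'$. Fill the lattice with cubes of side $L=\lceil\ln^2(1/\sigma)\rceil$, separated by corridors wider than $R_0$. Delete every bond term not inside a cube. This again increases $Z$, and it makes the cubes independent.

Each corridor site contributes a factor at most $C/\sigma^2$. The resulting change in $\Phi$ is $O(R_0L^{-1}\ln(1/\sigma))$, which tends to zero. It remains to bound the partition function $Z_L$ of one cube.

**Step 3: one cube.** Call a configuration *good* if, throughout the cube,

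$$
|A_b|\le L^2,\qquad|\varphi_y-e^{i\sigma A_b}\varphi_x|\le L^2,\qquad\rho_x\le L^2 .
$$

Violating any one condition costs a factor $e^{-cL^4}$, while the remaining integrals give at most $(C/\sigma^2)^{L^3}$. Since $L\gg\ln(1/\sigma)$, all other configurations together contribute at most $e^{-c'L^4}$.

Fix a site $o$, and write $\varphi_x=\varphi_o+\phi_x$ and $\rho=\rho_o$. In a good configuration, neighboring values of $\varphi$ differ by at most $2L^3$, so $|\phi_x|\le CL^4$. It follows that

$$
\varphi_y-e^{i\sigma A_b}\varphi_x=\phi_y-\phi_x-i\sigma A_b\varphi_o+O(\sigma L^6),\qquad U(\rho_x)=U(\rho)+O(\sigma L^7).
$$

Dropping the error terms changes the energy of the cube by $O(\sigma L^{11})$, which tends to zero. After dropping them we extend the integrals over $\phi$ and $A$ to all values. Both integrals are Gaussian, and for small $\sigma$ they give

$$
Z_L\le e^{-c'L^4}+\frac{C z_L}{\sigma^2}\int_0^{L^2}d\rho\;e^{-L^3U(\rho)}\det(1+2\rho\,Q_L\mathsf G'_L)^{-1/2}. \tag{B1}
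$$

Here $Q_L$ is the form $Q$ built from the bonds of the cube, and $\mathsf G_L'$ is the restricted covariance. The factor $z_L$ is the partition function of a free complex field pinned at $o$. Diagonalizing it in cosines gives $-L^{-3}\ln z_L\to\Phi_0$.

The matrices $Q_L$ and $\mathsf G'_L$ are bounded. They differ from their periodic versions on a torus of side $L$ by matrices of rank $O(R_0L^2)$. By eigenvalue interlacing, passing to the periodic versions changes the logarithm of the determinant by $O(R_0L^2\ln L)$, uniformly for $\rho\le L^2$.

The periodic logarithm, divided by $2L^3$, is a nonnegative Riemann sum that converges to $w'(\rho)$ locally uniformly. Large $\rho$ is suppressed by $U$. Equation (B1) therefore gives

$$
\liminf_{\sigma\to0}\big(-L^{-3}\ln Z_L\big)\ge\Phi_0+\min(U+w').
$$

Letting $\delta\to0$ proves the theorem for $\gamma=0$.

**Step 4: crosslinks.** Since $\overline{h_x}=0$, Jensen's inequality gives $\overline{\ln Z}\ge\ln Z_{\gamma=0}$. For the opposite bound, write

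$$
\frac{F_{RF}}T={\rm Re}\sum_x\hat h_x\xi_x,\qquad\hat h_x=\frac{\sqrt2\,\gamma h_x}{Tq_0},\qquad\xi_x=\sigma\varphi_xe^{i\sigma w_z(x)} .
$$

The law of $\hat h$ is fixed in the limit (5.2). Moreover,

$$
|\xi_x|^2=\rho_x,\qquad|\partial_z\xi|\le\sigma|\partial_z\varphi|+\sigma\sqrt\rho\,|\partial_zw_z| .
$$

Cut the lattice into vertical segments $I$ of length $N$. One shorter segment per column is negligible as $V\to\infty$. Let $\bar\xi$ be the mean of $\xi$ on $I$, and let $Y_I=\sum_I|\hat h_x|$. Then

$$
\Big|\sum_I\hat h\,\xi\Big|\le|\bar\xi|\,\Big|\sum_I\hat h\Big|+Y_I\sum_I|\partial_z\xi| .
$$

Repeated use of $xy\le\delta x^2+y^2/(4\delta)$ gives

$$
\frac{|F_{RF}|}T\le\delta\sum_x\big[\rho_x+\rho_x^2+|\partial_z\varphi|^2+(\partial_zw_z)^2\big]+X, \tag{B2}
$$

$$
X=\sum_I\left[\frac{|\sum_I\hat h|^2}{4\delta N}+\frac{N\sigma^2Y_I^2}{4\delta}+\frac{N\sigma^4Y_I^4}{64\delta^3}\right].
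$$

The quantity $X$ depends only on the disorder. By independence and the moment bound, $\overline X/V\le C/(\delta N)+O(\sigma^2)$.

The first term of Eq. (B2) lowers $g_\parallel$, $C_{zz}$ and the two coefficients of $U$ by $O(\delta)$. Since $\mathcal E\ge c\,|q_zv_z|^2$ in every mode, even at $\Delta=0$, the modified network is stable for small $\delta$. Its Gaussian normalization changes by a factor $e^{O(\delta)V}$. Thus

$$
\overline{\ln Z}\le\overline X+O(\delta)V+\ln Z^{(\delta)}_{\gamma=0},
$$

where $Z^{(\delta)}$ has the modified parameters.

Steps 1–3 apply to $Z^{(\delta)}_{\gamma=0}$, and the right side of Eq. (5.3) is continuous in these parameters. Taking $\sigma\to0$, then $N\to\infty$, and finally $\delta\to0$ completes the proof. ∎
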